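\documentclass[11pt,a4paper]{llncs}
\usepackage[a4paper,hmargin=2cm,vmargin=2.8cm]{geometry}
\usepackage{times,amsmath,amssymb}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\FqL}{\mathbb{F}_q^L}
\newcommand{\Prob}[1]{\Pr\{#1\}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oj}{{\bar\jmath}}
\DeclareMathOperator{\rank}{rank}

\title{A Short Proof of the Secure Capacity Region\\ for Erasure Broadcast Channels with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Alice broadcasts over an erasure channel to Bob and Calvin, who acknowledge her packets in public. She has a message for each of them that the other must not learn, even if he lies in his acknowledgments. Czap, Prabhakaran, Diggavi and Fragouli determined the rates at which this is possible. We give a short, self-contained proof of their theorem. Our protocol encrypts each message with one matrix and extracts no secret key. Its secrecy against every acknowledgment strategy reduces to the rank of one submatrix. The converse uses one standard entropy inequality twice. The proof covers every field size and packet length.
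\end{abstract}

\section{Introduction}
\label{sec:intro}

A wireless packet meant for Bob may reach Calvin instead. This helps the sender, Alice: once each receiver holds a packet that the other is missing, the sum of the two packets serves both~\cite{GT09}. It also threatens Bob's privacy, the more so because Alice has only Calvin's word for what he overheard. Czap, Prabhakaran, Diggavi and Fragouli~\cite{CPDF11} found the exact cost of unconditional secrecy in this setting.

Their proof is organized around secret keys. An eleven-step protocol extracts a key with one maximum distance separable (MDS) code and expands it with another, and three lemmas bound the leakage. Seven more lemmas give the converse, by comparing the key that any scheme generates with the key that it consumes.

\paragraph{\bf Question:} Can the capacity region be established without keeping track of keys?

\paragraph{\bf Our contributions:} We show that it can, in both directions, with the same malicious receiver and the same strong secrecy requirement as in~\cite{CPDF11}.

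For achievability, Alice broadcasts noise and adds to each message a fixed linear function of the noise that its receiver acknowledged. She then delivers the result in three steps of fixed length. To prove secrecy, we draw in advance the erasures that each encrypted packet will meet. This confines Calvin to a set of packets that is chosen before he acts. He learns nothing if the corresponding submatrix has full row rank, so there is no key whose leakage must be bounded and carried into a second phase. MDS codes also disappear. This has a side benefit: those of~\cite{CPDF11} exist only if the packet alphabet grows with the block length, while our matrices exist over any fixed field.

For the converse, we work with three quantities: the entropy of Bob's output, that of Calvin's, and that of the pair. Reliability and secrecy give three linear inequalities among them, and eliminating the entropies gives the bound.

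\paragraph{\bf Related work:} The closest works are~\cite{CPDF11} and the journal paper~\cite{CPFD15}, which also treats more than two receivers and retains both the key generation phase and the key-balance converse. We take from~\cite{CPDF11} the order of the transmissions, the idea of exposing a cheater by counting his acknowledgments, and the observation that lying does not raise the chance of overhearing a packet that is repeated until delivery. The retransmission of sums is from Georgiadis and Tassiulas~\cite{GT09}, and the use of feedback to obtain secrecy from independent noise goes back to Maurer~\cite{Maurer93}.

Our converse is an erasure counterpart of the argument of Yang, Kobayashi, Piantanida and Shamai~\cite{YKPS13} for secrecy degrees of freedom in Gaussian channels with delayed state information. Their scheme, which assumes truthful feedback, also masks a message directly by a linear function of received noise. Lemma~\ref{lem:entropy} is a form of the entropy leakage lemma of Vahid, Maddah-Ali and Avestimehr~\cite{VMA14}. Rank conditions and random linear maps are classical tools for secrecy~\cite{OW84,BBCM95}, and drawing outcomes in advance is the ``stack of rewards'' device used for bandit problems~\cite{LS20}. What we add is the way these tools combine into a short proof. The only results we use without proof are basic properties of entropy, Fano's inequality and the Azuma--Hoeffding inequality.

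\paragraph{\bf Outline:} Sections~\ref{sec:model} and~\ref{sec:main} state the model and the theorem. The protocol is in Section~\ref{sec:protocol}, its analysis in Section~\ref{sec:analysis}, and the converse in Section~\ref{sec:converse}. Section~\ref{sec:disc} contains closing remarks. The two lemmas are proved in the appendices, in one paragraph each.

\section{Problem formulation and system model}
\label{sec:model}

We use the model of~\cite{CPDF11}. Bob is user~1 and Calvin is user~2, and $\oj=3-j$ denotes the user other than~$j$. In slot $i$ Alice sends a packet $X_i\in\FqL$. The output $Y_{j,i}$ of user $j$ is the erasure symbol $\perp$ with probability $\delta_j\in(0,1)$ and is $X_i$ otherwise. Erasures are independent across users and slots. The state $S_i\in\{B,C,BC,\emptyset\}$ lists the users who receive slot $i$. We write $S^i=(S_1,\dots,S_i)$, and likewise for other sequences. Put
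\[
p_j=1-\delta_j,\qquad p=1-\delta_1\delta_2,\qquad\text{so that}\qquad p-p_j=\delta_jp_{\oj}.
\]

\paragraph{\bf Assumptions:} After each slot, both users announce whether they received it. The announcements are public and authenticated, and neither user hears the other's before making his own. The announced state is $S_i^*$. Alice, Bob and Calvin hold private randomness $\Theta_A,\Theta_B,\Theta_C$. These three variables, the messages $W_1,W_2$ and the states are mutually independent.

\subsection{Security and reliability requirements}

\begin{definition}
\label{def:scheme}
An $(n,\epsilon,N_1,N_2)$ \emph{scheme} for messages $W_j\in(\FqL)^{N_j}$ consists of encoders $X_i=f_i(W_1,W_2,\Theta_A,S^{*\,i-1})$, $i\le n$, and decoders\footnote{The public acknowledgments are left implicit in the decoders of~\cite{CPDF11}. The protocol there uses them for decoding, and~\cite{CPFD15} writes them out as we do.} $\hat W_j=\phi_j(Y_j^n,S^{*n})$. When both users acknowledge truthfully, it must satisfy $\Prob{\hat W_j\ne W_j}<\epsilon$ for $j=1,2$ and every pair of messages.
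\end{definition}

\paragraph{\bf Malicious user:} A malicious Calvin chooses the distribution of $W_1$. His own message $W_2$ is uniform and is not given to him. His acknowledgment in slot $i$ is an arbitrary function of $Y_2^i$, $\Theta_C$ and the acknowledgments of earlier slots. A malicious Bob is defined symmetrically. At most one user is malicious.

\begin{definition}
\label{def:secure}
A scheme is \emph{secure against a malicious user} if, for an honest Bob and every malicious Calvin,
\begin{equation}
\Prob{\hat W_1\ne W_1}<\epsilon\qquad\text{and}\qquad I(W_1;Y_2^nS^n\Theta_C)<\epsilon,
\label{eq:secure}
\end{equation}
and the same holds with the users exchanged.
\end{definition}

\begin{definition}
\label{def:region}
The \emph{secret message capacity region} consists of the pairs $(R_1,R_2)\in\mathbb{R}_+^2$ with the following property. For all $\epsilon,\epsilon'>0$, some $(n,\epsilon,N_1,N_2)$ scheme is secure against a malicious user and has $\frac1nN_jL\log_2q>R_j-\epsilon'$ for $j=1,2$.
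\end{definition}

\section{Main result}
\label{sec:main}

\begin{theorem}[\cite{CPDF11}]
\label{thm:main}
A pair $(R_1,R_2)\in\mathbb{R}_+^2$ lies in the secret message capacity region if and only if
\begin{align}
\frac{R_1(1-\delta_2)}{\delta_2(1-\delta_1)(1-\delta_1\delta_2)}+\frac{R_1}{1-\delta_1}+\frac{R_2}{1-\delta_1\delta_2}&\le L\log_2q,\label{eq:main1}\\
\frac{R_2(1-\delta_1)}{\delta_1(1-\delta_2)(1-\delta_1\delta_2)}+\frac{R_1}{1-\delta_1\delta_2}+\frac{R_2}{1-\delta_2}&\le L\log_2q.\label{eq:main2}
\end{align}
\end{theorem}

From here on we measure rates and entropies in packets, that is, in units of $L\log_2q$ bits. The right-hand sides become~$1$. Denote the first terms of \eqref{eq:main1} and \eqref{eq:main2} by
\[
t_j=\frac{p_{\oj}R_j}{\delta_{\oj}\,p_j\,p},\qquad\text{and let } t=\max(t_1,t_2).
\]
Since $R_j/p_j-R_j/p=\delta_1\delta_2t_j$, the two inequalities together say that
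\begin{equation}
t+\frac{R_1}{p}+\frac{R_2}{p}+\delta_1\delta_2\,t\le1.
\label{eq:budget}
\end{equation}
The four terms are the shares of time taken by the four steps of our protocol. Theorem~\ref{thm:ach} shows that \eqref{eq:budget} is sufficient, and Theorem~\ref{thm:conv} shows that it is necessary.

\subsection{A simplified example}

Let $\delta_1=\delta_2=1/2$, let each message have $300$ packets, and pretend that all counts equal their means. Alice first sends $800$ noise packets, of which $200$ reach Bob alone. She then spends $400$ slots on Bob's encrypted packets, repeating each until somebody acknowledges it. Bob gets $200$ of them, and the other $100$ are held by Calvin. Another $400$ slots do the same for Calvin. Finally, $200$ slots of sums deliver the missing $100$ packets to each user. The rate is $300/1800=1/6$ per user, which meets \eqref{eq:budget} with equality.

Whatever Calvin announces, each of Bob's packets is repeated only until Bob has it, so Calvin overhears it with probability $2/3$. He thus sees $200$ encrypted packets, and the $200$ noise packets that reached Bob alone are just enough to mask them.

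\section{Protocol}
\label{sec:protocol}

\paragraph{\bf Parameters:} Fix $(R_1,R_2)$ satisfying \eqref{eq:budget}. Let $m$ be a large integer, $s=m^{2/3}$ and $N_j=\lfloor mR_j\rfloor$. Choose $n_0,n_1,n_2,n_3$, in this order, as the least nonnegative integers such that, for $j=1,2$,
\begin{align}
\delta_{\oj}\,p_j\,n_0&\ge (p_{\oj}/p)N_j+2s,\label{eq:n0}\\
p\,n_j&\ge N_j+2s,\label{eq:nj}\\
p_j(n_j+n_3)&\ge N_j+s.\label{eq:n3}
\end{align}
The block length is $n=n_0+n_1+n_2+n_3$. The protocol also uses two fixed public matrices $G_j\in\Fq^{N_j\times n_0}$, which Lemma~\ref{lem:matrix} will supply. They act on vectors of packets by taking $\Fq$-linear combinations.

\paragraph{\bf Main idea:} Alice encrypts $W_j$ into a vector $U_j$ of $N_j$ packets. A slot \emph{uses} one of these packets if she sends it in that slot, alone or as a summand. A packet of $U_j$ is \emph{fresh} until some user acknowledges a slot that uses it. It is \emph{pending} until user $j$ does so. In particular, fresh packets are pending. Alice tries to leave no packet fresh, so that each pending packet is known to the other user, and then she sends sums.

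\subsection*{Protocol description}

\begin{description}
\item[Step 0 ($n_0$ slots).] Alice sends independent uniform packets $X_1,\dots,X_{n_0}$, drawn from $\Theta_A$. Let $K_j$ be the vector of these packets, with those not acknowledged by user $j$ replaced by $0$. She sets
\[
U_j=W_j+G_jK_j,\qquad j=1,2.
\]
\item[Step $j$, for $j=1,2$ ($n_j$ slots).] In each slot Alice sends the first fresh packet of $U_j$. If there is none, she sends the first pending packet of $U_j$, and if there is none of those either, she sends $0$. At the end of the step, user $j$ is \emph{dropped} if he left more than $\delta_jn_j+s$ of its slots unacknowledged.
\item[Step 3 ($n_3$ slots).] In each slot Alice sends $V_1+V_2$. Here $V_j$ is the first pending packet of $U_j$, or $0$ if there is none or user $j$ was dropped.
\end{description}
The earlier acknowledgments determine which packets a slot uses, so all parties know their indices.

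\section{Analysis}
\label{sec:analysis}

\begin{theorem}
\label{thm:ach}
Let $(R_1,R_2)$ satisfy \eqref{eq:budget} and let $\epsilon,\epsilon'>0$. For all large $m$ there are $G_1,G_2$ for which the protocol is an $(n,\epsilon,N_1,N_2)$ scheme, is secure against a malicious user, and has $N_j/n>R_j-\epsilon'$ for $j=1,2$.
\end{theorem}

\noindent\emph{Proof.} By \eqref{eq:n0}--\eqref{eq:n3}, the lengths $n_0,n_1,n_2,n_3$ are at most $m$ times the respective terms of \eqref{eq:budget}, plus $O(s)$. Hence $n\le m+O(s)$, which gives the rates.

It remains to prove \eqref{eq:secure} for an honest Bob and an arbitrary Calvin. The argument for an honest Calvin is the same with the users exchanged, since the order of Steps 1 and 2 plays no role.

Call a quantity \emph{negligible} if it is at most $e^{-cm^{1/3}}$ for all large $m$, where $c>0$ depends only on the channel and the rates. The Azuma--Hoeffding inequality~\cite{Azuma67} states that martingale differences $\xi_1,\dots,\xi_k$ with $|\xi_i|\le1$ satisfy
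\begin{equation}
\Prob{\xi_1+\dots+\xi_k\ge s}\le e^{-s^2/(2k)}.
\label{eq:azuma}
\end{equation}
This bound is negligible when $k=O(m)$.

\subsection{Security}
\label{sec:security}

\paragraph{Drawing the states in advance.} Let $T$ be a table with rows $0,1,\dots,N_1$. Each row is an infinite sequence of states. The entries are independent, have the channel's distribution, and are independent of the messages and the private randomness. A slot that uses the $k$th packet of $U_1$ takes as its state the next unread entry of row $k$. Every other slot takes the next unread entry of row $0$. The row is determined by the past and the entry is unread, so each state has the channel's distribution given the messages, the private randomness and all earlier states. Running the protocol from $T$ therefore does not change its joint distribution.

Define
\begin{align*}
\cI&=\{i\le n_0:\ \text{entry $i$ of row $0$ is }B\},\\
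\cJ&=\{k\ge1:\ \text{the first entry of row $k$ other than $\emptyset$ is $C$ or $BC$}\}.
\end{align*}
Thus $\cI$ indexes the noise packets that reach Bob alone. The events $i\in\cI$ and $k\in\cJ$ are mutually independent, with probabilities $\delta_2p_1$ and $p_2/p$. Neither set depends on $G_1$, $G_2$ or anything Calvin does. Write $G[\cJ,\cI]$ for the submatrix of $G$ with rows $\cJ$ and columns $\cI$.

\begin{lemma}
\label{lem:matrix}
There is a matrix $G_1\in\Fq^{N_1\times n_0}$ for which $\Prob{\rank G_1[\cJ,\cI]<|\cJ|}$ is negligible.
\end{lemma}

The reason is that, by \eqref{eq:n0}, the submatrix almost always has many more columns than rows; see Appendix~\ref{app:matrix}. Fix this $G_1$.

\paragraph{What Calvin sees.} Suppose that Calvin receives a slot that uses the $k$th packet of $U_1$. The entry read in this slot is $C$ or $BC$. The packet is still pending and Bob is honest, so all earlier entries of row $k$ are $\emptyset$ or $C$. Hence $k\in\cJ$.

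Let $U_{1,\cJ}$ be the packets of $U_1$ indexed by $\cJ$, and let
\[
D=\bigl(T,\ \Theta_C,\ U_2,\ (X_i)_{i\le n_0,\,i\notin\cI}\bigr).
\]
From $(D,U_{1,\cJ})$ we can compute $(Y_2^n,S^n,\Theta_C)$, one slot at a time. The earlier acknowledgments tell us which packets the slot uses, and then $T$ gives its state. If Calvin receives the slot, its content is a noise packet with index outside $\cI$, or is formed from $U_2$ and $U_{1,\cJ}$. The state gives Bob's acknowledgment, and Calvin's strategy gives his.

\paragraph{Why it tells him nothing.} The vector $K_2$ is a function of $(X^{n_0},T,\Theta_C)$, and $W_2$ is uniform and independent of $(W_1,X^{n_0},T,\Theta_C)$. So $U_2=W_2+G_2K_2$ is independent of that tuple too. It follows that $D$ is independent of $W_1$, and that $X_{\cI}=(X_i)_{i\in\cI}$ is uniform given $(D,W_1)$. Now
\[
U_{1,\cJ}=W_{1,\cJ}+G_1[\cJ,\cI]\,X_{\cI}+(\text{a function of }D).
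\]
Whenever $G_1[\cJ,\cI]$ has rank $|\cJ|$, it defines a surjective linear map, and so $U_{1,\cJ}$ is uniform given $(D,W_1)$. In any case $U_{1,\cJ}$ has at most $N_1$ packets. Therefore, for every distribution of $W_1$ and every strategy of Calvin,
\[
I(W_1;Y_2^nS^n\Theta_C)\le I(W_1;D\,U_{1,\cJ})=I(W_1;U_{1,\cJ}\mid D)\le N_1\Prob{\rank G_1[\cJ,\cI]<|\cJ|}.
\]
The right-hand side is negligible by Lemma~\ref{lem:matrix}.

\subsection{Error probability}
\label{sec:error}

Fix any pair of messages. Let $\cA$ be one of the following three sets:
\begin{itemize}
\item[(a)] the slots of Step 1;
\item[(b)] the slots of Step 2 that Calvin does not acknowledge;
\item[(c)] the slots of Steps 1 and 3.
\end{itemize}
Let $e_i$ indicate that Bob misses slot $i$. This variable is independent of the past and of Calvin's output and acknowledgment in slot $i$, and these determine whether $i\in\cA$. So the variables $\mathbf{1}\{i\in\cA\}(e_i-\delta_1)$ are martingale differences. By \eqref{eq:azuma}, except with negligible probability, Bob misses at most $\delta_1|\cA|+s$ slots of each of the three sets. We show that he then decodes.

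By (a), Bob is not dropped.

By (b), he knows $V_2$ throughout Step 3. This is clear if Calvin was dropped. Otherwise Calvin left at most $\delta_2n_2+s$ slots of Step 2 unacknowledged, so at most $\delta_1\delta_2n_2+2s$ of its slots were acknowledged by nobody. By \eqref{eq:nj}, at least $pn_2-2s\ge N_2$ were acknowledged by somebody. Each of these removes a fresh packet of $U_2$ while any remains, so none is fresh after Step 2. Every packet of $U_2$ that is still pending was therefore acknowledged by Bob in Step 2, where it was sent alone.

Consequently, each slot of Steps 1 and 3 that Bob receives gives him a new packet of $U_1$, until he has them all. By (c) and \eqref{eq:n3}, he receives at least $p_1(n_1+n_3)-s\ge N_1$ such slots. He thus learns $U_1$ and computes $W_1=U_1-G_1K_1$.

This holds for every pair of messages and includes the case of a truthful Calvin, so Definition~\ref{def:scheme} is satisfied as well. \qed

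\section{Impossibility result (converse)}
\label{sec:converse}

A malicious user is free to choose the uniform distribution and to tell the truth. So in this section we may take both users honest and both messages uniform. We need one property of the channel, proved in Appendix~\ref{app:entropy}: per received packet, a single user collects at least as much entropy as the two users together.

\begin{lemma}
\label{lem:entropy}
For any scheme with honest users and for $j=1,2$,
\[
H(Y_j^n\mid S^n)\le np_j\qquad\text{and}\qquad
\frac{H(Y_j^n\mid W_jS^n)}{p_j}\ge\frac{H(Y_1^nY_2^n\mid W_jS^n)}{p}.
\]
\end{lemma}

\begin{theorem}
\label{thm:conv}
Every pair in the secret message capacity region satisfies \eqref{eq:main1} and \eqref{eq:main2}.
\end{theorem}

\noindent\emph{Proof.} By symmetry it suffices to prove \eqref{eq:main1}. Take a secure $(n,\epsilon,N_1,N_2)$ scheme with $\epsilon<1/2$. We condition all entropies on $S^n$ without writing it, and abbreviate $Y_j^n$ to $Y_j$. With $h$ the binary entropy function, put $\Delta=h(\epsilon)+\epsilon(1+N_1+N_2)$. Fano's inequality and \eqref{eq:secure} give
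\[
H(W_j\mid Y_j)\le h(\epsilon)+\epsilon N_j\le\Delta,\qquad H(W_1\mid Y_2)\ge N_1-\Delta.
\]
The first bound implies $N_j\le n+h(\epsilon)+\epsilon N_j$. Hence $N_j\le4n$, and $\Delta/n\to0$ as $\epsilon\to0$.

Define $r=H(Y_1Y_2)-N_1-N_2$, so that $H(Y_1Y_2\mid W_j)\ge r+N_{\oj}$. Reliability and Lemma~\ref{lem:entropy} give, for $j=1,2$,
\begin{equation}
H(Y_j)=I(W_j;Y_j)+H(Y_j\mid W_j)\ge N_j-\Delta+\frac{p_j}{p}\,(r+N_{\oj}).
\label{eq:lower}
\end{equation}
Secrecy gives $H(Y_1\mid Y_2)\ge H(W_1\mid Y_2)-H(W_1\mid Y_1Y_2)\ge N_1-2\Delta$, that is,
\begin{equation}
H(Y_2)\le r+N_2+2\Delta.
\label{eq:upper}
\end{equation}
Comparing \eqref{eq:upper} with \eqref{eq:lower} for $j=2$ yields $r+3\Delta\ge(p_2/p)(r+N_1)$. Since $p-p_2=\delta_2p_1$, we obtain
\begin{equation}
r\ge\frac{p_2N_1-3\Delta}{\delta_2p_1}.
\label{eq:noise}
\end{equation}
Now use $H(Y_1)\le np_1$, then \eqref{eq:lower} for $j=1$, and then \eqref{eq:noise}:
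\[
n\ge\frac{N_1-\Delta}{p_1}+\frac{r+N_2}{p}\ge\frac{p_2N_1}{\delta_2p_1p}+\frac{N_1}{p_1}+\frac{N_2}{p}-O(\Delta).
\]
Dividing by $n$ and letting $\epsilon,\epsilon'\to0$ gives \eqref{eq:main1}. \qed

\paragraph{Intuition:} The quantity $r$ is the entropy that reaches the receivers beyond the two messages. In our protocol it comes from the roughly $pn_0$ noise packets that somebody receives. Inequality \eqref{eq:noise} says that every secure scheme must deliver a certain amount of such noise. The last line charges for it at $1/p$ slots per packet, the same price as for Calvin's message.

\section{Extensions and discussion}
\label{sec:disc}

\par\noindent{\bf Where the assumptions enter:} The uniformity of the malicious user's own message is needed once, to make $U_2$ independent of the noise in Section~\ref{sec:security}. The rule that neither user hears the other's acknowledgment first is also needed once, for set (b) in Section~\ref{sec:error}.

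\smallskip
\par\noindent{\bf Weak secrecy and correlated erasures:} Leakage enters the converse only through $\Delta$, so the region is unchanged if leakage $o(n)$ is allowed. The converse also applies when the two erasures within a slot are correlated. One sets $p=\Prob{S_i\ne\emptyset}$ and replaces $\delta_jp_{\oj}$ by $p-p_j$, assumed positive.

\smallskip
\par\noindent{\bf Complexity:} Encryption and decryption are each one matrix multiplication, with $O(m^2)$ packet operations. We obtain the matrices by averaging and do not construct them explicitly. By Markov's inequality, uniformly random matrices work except with negligible probability.

\appendix

\section{Proof of Lemma~\ref{lem:matrix}}
\label{app:matrix}

The difference $|\cI|-|\cJ|$ is a signed sum of $n_0+N_1=O(m)$ independent indicators, and its mean is at least $2s$ by \eqref{eq:n0}. By \eqref{eq:azuma}, $\Prob{|\cI|-|\cJ|<s}$ is negligible. Draw $G$ uniformly from $\Fq^{N_1\times n_0}$, independently of $(\cI,\cJ)$. Given the two sets, each of the fewer than $q^{|\cJ|}$ nontrivial linear combinations of the rows of $G[\cJ,\cI]$ vanishes with probability $q^{-|\cI|}$. A union bound gives
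\[
\Prob{\rank G[\cJ,\cI]<|\cJ|}\le\Prob{|\cI|-|\cJ|<s}+q^{-s},
\]
which is negligible. Some fixed value $G_1$ of $G$ does at least as well as this average. \qed

\section{Proof of Lemma~\ref{lem:entropy}}
\label{app:entropy}

Let $V$ be $W_j$ or a constant. The variables $V,X_i,Y_1^{i-1},Y_2^{i-1}$ are functions of $(W_1,W_2,\Theta_A,S^{i-1})$, which is independent of $(S_i,\dots,S_n)$. Depending on $S_i$, the output $Y_{j,i}$ equals $X_i$, with probability $p_j$, or is constant. Likewise, the pair $(Y_{1,i},Y_{2,i})$ is equivalent to $X_i$ with probability $p$ and is constant otherwise. The chain rule therefore gives
\begin{align*}
H(Y_j^n\mid VS^n)&=p_j\sum_{i=1}^nH(X_i\mid Y_j^{i-1}VS^{i-1}),\\
H(Y_1^nY_2^n\mid VS^n)&=p\sum_{i=1}^nH(X_i\mid Y_1^{i-1}Y_2^{i-1}VS^{i-1}).
\end{align*}
Each term of the first sum is at most $1$, which proves the first claim when $V$ is constant. Each term of the first sum is also at least the matching term of the second, since conditioning does not increase entropy. With $V=W_j$ this proves the second claim. \qed

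\end{document}
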